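\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\ii}{{\rm i}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[On the largest Fourier coefficient]{On the largest Fourier
coefficient of powers\\ of a finite Blaschke product: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fourier coefficients, finite Blaschke products, Parseval's identity.}
\subjclass[2020]{30J10, 42A16.}

\begin{abstract}
Borichev, Fouchet and Zarouf showed that the largest Fourier coefficient
of the $n$th power of a non-monomial finite Blaschke product is of exact
order $n^{-1/N}$, where $N-2$ is the highest multiplicity of a zero of the
second derivative of its boundary argument. We give a short,
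self-contained proof. The upper estimate takes one integration by parts,
and the lower estimate is Parseval's identity applied to one test
function. Neither the stationary phase method nor the van der Corput
lemmas are needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix points $\lambda_1,\dots,\lambda_m$ of the open unit disk, not all equal
to $0$, and form the finite Blaschke product
\[
B(z)=\prod_{j=1}^m\frac{z-\lambda_j}{1-\overline{\lambda_j}z}.
\]
Its powers have the Fourier coefficients
\[
\widehat{B^n}(k)=\frac1{2\pi}\int_0^{2\pi}B^n(e^{\ii\theta})
e^{-\ii k\theta}\,d\theta,\qquad n\ge1,\ k\in\mathbb Z,
\]
which vanish for $k<0$. This note concerns the size of
\[
\|\widehat{B^n}\|_{\ell^\infty}=\sup_{k\ge0}|\widehat{B^n}(k)|.
\]
The notation $X\asymp Y$ means that $X/Y$ lies between two positive
constants depending only on $B$.

For $m=1$ the order of decay is $n^{-1/3}$; see O.~Szehr and R.~Zarouf
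\cite{SZ}. For arbitrary $m$, A.~Borichev, K.~Fouchet and R.~Zarouf
\cite[Theorem~1]{BFZ} proved that
\begin{equation}\label{eq:main}
\|\widehat{B^n}\|_{\ell^\infty}\asymp n^{-1/N}
\end{equation}
for an explicit integer $N\ge3$, defined in Section~\ref{sec:statement},
and applied this to Sch\"affer's question on norms of inverse matrices.
An analogous estimate for convolution powers of finitely supported
sequences had been obtained by E.~Randles and L.~Saloff-Coste
\cite[Theorem~1.1]{RS}, whose lower bound rests on local limit theorems.
More recently, S.~Charpentier, N.~Espoullier and R.~Zarouf
\cite[Theorem~2.4]{CEZ} used the higher order van der Corput lemma to get
upper estimates that are uniform over compact families of Blaschke
products.

Most of the proof in \cite{BFZ} is spent on the lower estimate. The
contributions of the points where the argument of $B$ is flattest are
computed by the stationary phase method, and two van der Corput lemmas
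show that the other arcs are negligible. Since the leading terms may
cancel, several consecutive indices $k$ are then treated together by
inverting a Vandermonde matrix.

We avoid all these steps by not estimating any particular coefficient from
below. The number $\|\widehat{B^n}\|_{\ell^\infty}$ is the norm of
convolution with $B^n$ on $L^2$ of the circle, so one test function is
enough. We take an exponential cut off to a short arc. Only the values of
$B$ near one point then enter the computation, and there the integrand is
almost constant, so nothing can cancel. For the upper estimate we keep the
scale $n^{-1/N}$ used in \cite{BFZ}, and integrate by parts once over the
whole circle instead of applying the van der Corput lemma arc by arc.

Both devices have precedents. The test function is of the kind familiar
from Knapp's example in Fourier restriction theory. The closest argument
we know is that of V.~Lebedev \cite[\S1, Lemma~1 and (10)]{Leb}, who bounds
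$\ell^p$-norms of Fourier coefficients from below, for $p<2$, by
linearizing the phase on a short arc and multiplying by a triangle
function. Our test is an $L^2$ variant of his, made at the flattest point
of the phase. Integration by parts with a regularized denominator is a
standard tool for oscillatory integrals; see, for instance,
\cite[Chapter~8]{BCD}. No result from these works is used below.

\subsection*{Outline of the paper}

Section~\ref{sec:statement} defines $N$ and states
Theorem~\ref{thm:main}, the precise form of \eqref{eq:main}.
Section~\ref{sec:proof} contains the proof.

\section{Notation and statement of the result}\label{sec:statement}

Write
\[
B(e^{\ii\theta})=e^{\ii\psi(\theta)},\qquad\theta\in\mathbb R,
\]
with $\psi$ real and continuous. As $B$ is analytic and zero-free near the
unit circle, $\psi$ is real analytic, and $\psi'$ is $2\pi$-periodic. If
$\psi''$ vanished identically, $B$ would be a constant times a power of
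$z$, which we have excluded. Hence $\psi''$ has finitely many zeros in
$[0,2\pi)$, and by Rolle's theorem it has at least one. Call them
$\xi_1<\dots<\xi_s$, let $N_\ell-2\ge1$ be the multiplicity of $\xi_\ell$,
and put
\[
N=\max_{1\le\ell\le s}N_\ell .
\]

\begin{thm}[Borichev--Fouchet--Zarouf \cite{BFZ}]\label{thm:main}
With $B$ and $N$ as above,
\[
\|\widehat{B^n}\|_{\ell^\infty}\asymp n^{-1/N},\qquad n\ge1.
\]
\end{thm}

\begin{rem}
The proof below gives explicit constants, valid for every $n\ge1$; see
\eqref{eq:upper} and \eqref{eq:lower}. Unlike the proof in \cite{BFZ}, it
does not identify an index $k$ at which the order $n^{-1/N}$ is reached.
The theorem does not require this.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The definition of $N$ enters through two inequalities. First, let $Z$ be
the zero set of $\psi''$ in $\mathbb R$. The periodic function
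$\dist(\theta,Z)^{N-2}/|\psi''(\theta)|$ is continuous off $Z$. It is also
bounded near each point of $Z$, because no zero has multiplicity greater
than $N-2$. So there is $C>0$ such that
\begin{equation}\label{eq:C}
\dist(\theta,Z)\le C\,|\psi''(\theta)|^{1/(N-2)},\qquad\theta\in\mathbb R.
\end{equation}
Second, let $\xi$ be a zero of $\psi''$ of multiplicity $N-2$. By Taylor's
formula there is $A\ge1$ such that
\begin{equation}\label{eq:A}
\psi(\xi+t)=\psi(\xi)+\psi'(\xi)t+R(t),\qquad
|R(t)|\le A|t|^N\quad(|t|\le1).
\end{equation}

\subsection{The upper estimate}

Fix $n\ge1$ and $k\in\mathbb Z$, and set
\[
\epsilon=n^{-1/N},\qquad F(\theta)=e^{\ii(n\psi(\theta)-k\theta)},\qquad
v=\epsilon(n\psi'-k).
\]
The functions $F$ and $v$ are $2\pi$-periodic, and $\epsilon F'=\ii vF$.
Therefore
\[
F=\frac{F}{1+v^2}-\ii\epsilon\,\frac{v}{1+v^2}\,F'.
\]
Integrate over a period, treating the last term by parts. There are no
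boundary terms, $|F|=1$, and
\[
\Bigl|\Bigl(\frac v{1+v^2}\Bigr)'\Bigr|
=\frac{|1-v^2|\,|v'|}{(1+v^2)^2}\le\frac{|v'|}{1+v^2}.
\]
We obtain
\begin{equation}\label{eq:parts}
2\pi|\widehat{B^n}(k)|
\le\int_0^{2\pi}\frac{1+\epsilon|v'|}{1+v^2}\,d\theta
\le|E|+2\epsilon\int_0^{2\pi}\frac{|v'|}{1+v^2}\,d\theta,
\end{equation}
where $|E|$ is the Lebesgue measure of
$E=\{\theta\in[0,2\pi]:\epsilon|v'(\theta)|\le1\}$. The second inequality
holds because $1<\epsilon|v'|$ off $E$.

Now $\epsilon v'=n\epsilon^2\psi''=\epsilon^{2-N}\psi''$. By \eqref{eq:C},
every point of $E$ lies within $C\epsilon$ of $Z$, so $|E|\le2sC\epsilon$.
The last integral in \eqref{eq:parts} is the variation of $\arctan v$ over
a period. It is at most $\pi s$, since $v$ is monotone on each of the $s$
intervals into which $Z$ cuts $[\xi_1,\xi_1+2\pi]$. As $k$ was arbitrary,
\begin{equation}\label{eq:upper}
\|\widehat{B^n}\|_{\ell^\infty}\le s\Bigl(1+\frac C\pi\Bigr)n^{-1/N}.
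\end{equation}

\subsection{The lower estimate}

Fix $n\ge1$ and set
\[
\delta=(An)^{-1/N}\le1,\qquad a=n\psi'(\xi).
\]
Let $u$ be the $2\pi$-periodic function equal to $e^{\ii at}$ on
$[0,\delta]$ and to $0$ on $(\delta,2\pi)$. Its convolution with $B^n$ is
\[
w(\theta)=\frac1{2\pi}\int_0^\delta e^{\ii(n\psi(\theta-t)+at)}\,dt .
\]
Since $\widehat w(k)=\widehat{B^n}(k)\,\widehat u(k)$ for all
$k\in\mathbb Z$, Parseval's identity gives
\begin{equation}\label{eq:parseval}
\int_0^{2\pi}|w|^2
\le\|\widehat{B^n}\|_{\ell^\infty}^2\int_0^{2\pi}|u|^2
=\delta\,\|\widehat{B^n}\|_{\ell^\infty}^2 .
\end{equation}
On the other hand, for $x,t\in[0,\delta]$ it follows from \eqref{eq:A} that
\[
n\psi(\xi+x-t)+at=n\psi(\xi)+ax+nR(x-t),\qquad |nR(x-t)|\le1.
\]
The terms $n\psi(\xi)+ax$ do not depend on $t$, and $\cos1>1/2$. Hence
\[
|w(\xi+x)|\ge\frac1{2\pi}\int_0^\delta\cos\bigl(nR(x-t)\bigr)\,dt
\ge\frac\delta{4\pi},\qquad0\le x\le\delta.
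\]
The left-hand side of \eqref{eq:parseval} is thus at least
$\delta\,(\delta/(4\pi))^2$, and so
\begin{equation}\label{eq:lower}
\|\widehat{B^n}\|_{\ell^\infty}\ge\frac{\delta}{4\pi}
=\frac{(An)^{-1/N}}{4\pi}.
\end{equation}
Together, \eqref{eq:upper} and \eqref{eq:lower} prove the theorem. \qed

\end{document}
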